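\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Zoll Structures, Fixed Points, and Holomorphic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun and Mason proved that every docile surface in $\CP_2$ bounds a unique
$2$-sphere of holomorphic disks in the generating homology class, and so
determines a Zoll projective structure on $S^2$ with a preferred Weyl
connection. We give a short, self-contained proof. The disks come from
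Schauder's fixed-point theorem, their uniqueness from Hopf's lemma applied to a
cross-ratio, and the connection from an explicit formula for their variations.
Neither the continuity method nor Gromov compactness is needed.
\end{abstract}

\bigskip

A Riemannian metric is called {\em Zoll} when its geodesics are simple, closed,
and all of the same length. Zoll \cite{zoll} discovered that $S^2$ carries many
such metrics besides the round one, and Guillemin \cite{guillemin} later showed
that every odd function on the sphere is tangent to a deformation of the round
metric through Zoll metrics. One can also forget the lengths and keep only the
curves. A {\em projective structure} $[\nabla]$ is the class of all torsion-free
connections with a given family of unparameterized geodesics, and it is called
Zoll when each of these is an embedded circle. Between the two notions lie the
{\em Weyl connections}, which are the torsion-free connections that preserve a
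conformal class $[g]$.

LeBrun and Mason \cite{lm02} showed that a Zoll projective structure on $S^2$ is
encoded by a totally real surface $N\approx\RP^2$ in $\CP_2$. Points of the
sphere become holomorphic disks with boundary on $N$, and points of $N$ become
geodesics. Rochon \cite{rochon} proved that a given $N$ can arise from at most
one such family of disks. Existence was at first known only near the standard
$\RP^2$, but in \cite{lm10} LeBrun and Mason proved both existence and
uniqueness for all surfaces satisfying an explicit open condition, which they
called docility. Their proof joins $N$ to the standard $\RP^2$ by a path of
docile surfaces, builds K\"ahler metrics adapted to this path, and carries the
disks along it by Fredholm theory and Gromov compactness. Embeddedness requires
a separate argument using unique continuation at the boundary, and the
projective structure is then obtained from a Melrose blow-up and the
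reconstruction theory of \cite{lm02}. More recently, Bohr and Paternain
\cite{bp} have extended the perturbative theory to magnetic flows.

The purpose of this article is to reprove the three theorems of \cite{lm10},
which appear below as Theorems \ref{disks}, \ref{main} and \ref{metric}, by
working directly with the given surface. The problem reduces to finding, for an
involution $\varphi$ of $\CP_1$, a holomorphic map $h$ of the unit disk with
$h(-\zeta)=\varphi(h(\zeta))$ on the boundary. We construct $h$ as the inverse
of a uniformizing map, so that it is injective from the outset. A single
holomorphic function, the cross-ratio of two solutions, then shows both that $h$
is unique and that it is an immersion at the boundary. Finally, the linearized
problem can be solved in closed form, and its solution displays the Weyl
connection. Besides textbook material, we use only the measurable Riemann
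mapping theorem and the boundary regularity of holomorphic disks. Both are also
used in \cite{lm10}, and both are stated below.

Several ingredients are borrowed. The reduction to $\varphi$ in Lemmas
\ref{involution} and \ref{lift} is that of \cite{lm10}; we include the short
proofs. Quasi-conformal homeomorphisms are used there to analyze a disk which is
already given, following a doubling argument from \cite{lm09}, and our existence
proof runs this construction backwards. Solving non-linear Beltrami equations by
Schauder's theorem is a classical method \cite{bojarski}. The sign condition in
Lemma \ref{angle} is in the spirit of the work of Bojarski and Mikhailov on the
$\RR$-linear conjugation problem; see \cite{litvinchuk}. Studying nearby disks
in a holomorphic frame adapted to the boundary condition is standard
\cite{forstneric}, as is the description of Weyl geodesics by their curvature
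\cite{wojtkowski,lange}. A general criterion for a family of disks to define a
flow whose curvature has degree at most one in the velocity is given in
\cite[Theorem B]{bp}.

Throughout, smooth means $C^\infty$, $D\subset\CC$ is the closed unit disk, and
$\cQ\subset\CP_2$ is the conic $z_1^2+z_2^2+z_3^2=0$.

\begin{defn}[\cite{lm10}]
A smoothly embedded, compact, connected surface $N\subset\CP_2$ is {\em docile}
if it is totally real, misses $\cQ$, and is transverse to every projective line
tangent to $\cQ$.
\end{defn}

The map $\Pi:\CP_1\times\CP_1\to\CP_2$ given in affine coordinates by
$$\Pi(u,v)=[\,i(uv+1):uv-1:u+v\,]$$
is the quotient by the interchange of the factors. Since
$z_1^2+z_2^2+z_3^2=(u-v)^2$, it is branched exactly over $\cQ$, the function
$(u-v)^2$ descends to a local defining function for $\cQ$, and the lines
$u=\mbox{const}$ and $v=\mbox{const}$ are sent to the tangent lines of $\cQ$.
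We identify $\CP_1$ with $\cQ$ by $x\mapsto\Pi(x,x)$.

\begin{lem}\label{involution}
If $N$ is docile, then $\Pi^{-1}(N)$ is the graph of a smooth,
orientation-reversing involution $\varphi$ of $\CP_1$ without fixed points. In
particular, $N\approx\CP_1/\varphi\approx\RP^2$.
\end{lem}
\begin{proof}
The compact surface $\Pi^{-1}(N)$ is transverse to both rulings, so each of its
components covers each factor $\CP_1$, and is therefore the graph of a
diffeomorphism. Such a diffeomorphism has no fixed point, because $N$ misses
$\cQ$, and so has degree $-1$ by the Lefschetz theorem. Two disjoint graphs
would yield a map $\varphi_2^{-1}\circ\varphi_1$ of degree $+1$ without fixed
points, which is impossible. Thus there is just one graph, and its symmetry
under $(u,v)\mapsto(v,u)$ says that $\varphi^2=\mbox{id}$.
\end{proof}

From now on, $N$ and $\varphi$ are fixed. The cross-ratio
$$[u,v;u',v']=\frac{(u-u')(v-v')}{(u-v)(u'-v')}$$
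is M\"obius invariant, and is holomorphic wherever $u\neq v$ and $u'\neq v'$.
Hence
$$\chi(x,y)=[x,\varphi(x);y,\varphi(y)]$$
is a smooth function on $\CP_1\times\CP_1$, which vanishes exactly on the
diagonal. For the antipodal map, $\chi\geq0$. In general, the following weaker
property survives.

\begin{lem}\label{angle}
There is a smooth function $\vartheta:\CP_1\times\CP_1\to\RR$ such that
$\re(e^{i\vartheta}\chi)\geq0$ everywhere.
\end{lem}
\begin{proof}
Near any given point, there is a constant $\kappa\in\CC$ with
$\re(\kappa\chi)\geq|\chi|$. Off the diagonal, this is clear by continuity. As
$x\neq y$ both tend to $x_0$, we have, in a suitable affine coordinate,
$$\frac{\chi(x,y)}{|x-y|^2}=\frac{1}{(x_0-\varphi(x_0))^2}
\left(A+B\,\frac{(x-y)^2}{|x-y|^2}\right)+o(1),$$
where $A=\varphi_{\bar x}(x_0)$ and $B=\varphi_x(x_0)$. Since $\varphi$ reverses
orientation, $|B|<|A|$, so a large positive multiple of
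$\bar A\,(x_0-\varphi(x_0))^2$ will serve.

The condition on $\kappa$ is convex, so a partition of unity gives a smooth
function $\kappa$ which satisfies it everywhere. Then $|\kappa|\geq1$ off the
diagonal, and hence on it too. As $\CP_1\times\CP_1$ is simply connected, we may
take $\vartheta=\arg\kappa$.
\end{proof}

Let $\mathcal O$ denote the functions which are smooth on $D$ and holomorphic in
its interior. By the Schwarz integral formula, every smooth real function on
$\partial D$ is the imaginary part of an element of $\mathcal O$, which is
unique up to a real constant.

\begin{lem}\label{hopf}
Suppose that $G\in\mathcal O$ satisfies $\re(e^{i\theta}G)\geq0$ on $\partial D$
for some smooth $\theta:\partial D\to\RR$. If $G$ and $G'$ both vanish at some
point of $\partial D$, then $G\equiv0$.
\end{lem}
\begin{proof}
Choose $B\in\mathcal O$ with $\im B=\theta$ on $\partial D$. The harmonic
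function $\re(e^BG)$ is non-negative, and vanishes together with its gradient at
a boundary point. By Hopf's lemma \cite[Lemma 3.4]{gt}, it is identically zero.
Thus $e^BG$ is a constant, and this constant is $0$.
\end{proof}

A {\em holomorphic disk} in a complex manifold is a continuous map from $D$
which is holomorphic in the interior. If it sends $\partial D$ into a smooth
totally real submanifold, then it is smooth up to the boundary \cite{chirka}. A
disk in $(\CP_2,N)$ is one whose boundary lies on $N$.

\begin{defn}
A {\em $\varphi$-disk centered at $p$} is a holomorphic disk $h:D\to\CP_1$ with
$h(0)=p$ such that
\begin{itemize}
\item[(a)] $h(-\zeta)=\varphi(h(\zeta))$ whenever $|\zeta|=1$; and
\item[(b)] $h'(0)\neq0$, and $h(\zeta)\neq h(-\zeta)$ whenever $\zeta\neq0$.
\end{itemize}
\end{defn}

Every $\varphi$-disk is smooth on $D$, because $(h(\zeta),h(-\zeta))$ has its
boundary on the totally real surface $\Pi^{-1}(N)$. Its {\em rotations}
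$h(e^{i\theta}\zeta)$ are again $\varphi$-disks.

\begin{lem}\label{lift}
If $h$ is a $\varphi$-disk centered at $p$, then
\begin{equation}\label{push}
f(\zeta^2)=\Pi(h(\zeta),h(-\zeta))
\end{equation}
defines a holomorphic disk $f$ in $(\CP_2,N)$ which meets $\cQ$ only at
$f(0)=p$, and does so transversely. Up to reparameterization, every holomorphic
disk in $(\CP_2,N)$ having intersection number $1$ with $\cQ$ is of this form.
\end{lem}
\begin{proof}
The right-hand side of (\ref{push}) is even in $\zeta$, so $f$ is well defined
and holomorphic. Condition (a) says that $f(\partial D)\subset N$. Since
$(u-v)^2$ defines $\cQ$, condition (b) says that $f$ meets $\cQ$ only at $0$,
with multiplicity one.

Conversely, by positivity of intersections, a disk with intersection number $1$
meets $\cQ$ exactly once, with multiplicity one. Reparameterize it so that this
happens at $0$. The double cover $\Pi$ then pulls back to the connected double
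cover of $D-\{0\}$, which is $\zeta\mapsto\zeta^2$, with deck transformation
$\zeta\mapsto-\zeta$. This gives (\ref{push}) for $\zeta\neq0$, and $h$ extends
across $0$ continuously, hence holomorphically.
\end{proof}

We next recall the measurable Riemann mapping theorem and its standard
complements \cite{ab,aim,lv}. Fix $K\geq1$ and three distinct points of $\CP_1$,
and let $\mathcal K$ be the set of $K$-quasi-conformal homeomorphisms of $\CP_1$
sending these points to $0$, $\infty$, $1$.
\begin{itemize}
\item The set $\mathcal K$ is compact in the uniform topology, and the inverse
image of a null set under any $H\in\mathcal K$ is null.
\item For each measurable metric on $\CP_1$ of dilatation at most $K$, exactly
one $H\in\mathcal K$ is conformal almost everywhere from this metric to the
round one. This $H$ is holomorphic on any open set where the metric agrees
almost everywhere with the round one.
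\item If such metrics converge almost everywhere to another such metric, then
the corresponding maps $H$ converge uniformly.
\end{itemize}

\begin{prop}\label{exist}
Every $p\in\CP_1$ is the center of an injective $\varphi$-disk $h$ such that
$\varphi(h(\zeta))\notin h(D)$ for $|\zeta|<1$.
\end{prop}
\begin{proof}
Let $g_0$ be the round metric, and let $\mathcal C\subset L^1(\CP_1)$ be the
closed convex set of functions $t$ with $0\leq t\leq1$ and
$t+t\circ\varphi=1$ almost everywhere. It contains the constant $\frac12$. For
$t\in\mathcal C$, the measurable metric
$$\gamma_t=t\,g_0+(1-t)\,\varphi^*g_0$$
is $\varphi$-invariant, and its dilatation is bounded by some $K$ which is
independent of $t$. Normalize $\mathcal K$ at $p$, $\varphi(p)$ and any third
point $q$, and let $H_t\in\mathcal K$ uniformize $\gamma_t$. Then
$t\mapsto H_t$ is continuous, because a sequence converging in $L^1$ has a
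subsequence converging almost everywhere.

The map $1/\overline{H_t\circ\varphi}$ also uniformizes $\gamma_t$, and sends
$p$ and $\varphi(p)$ to $0$ and $\infty$, so it is a constant multiple of $H_t$.
Thus $H_t\circ\varphi=C/\overline{H_t}$ for a constant $C$. This constant is
real because $\varphi^2=\mbox{id}$, and negative because $\varphi$ has no fixed
point. Setting $R(H)=|H(\varphi(q))|^{1/2}\in(0,\infty)$ for $H\in\mathcal K$,
and evaluating at $q$, we obtain
\begin{equation}\label{antipode}
H_t\circ\varphi=-R(H_t)^2/\,\overline{H_t}.
\end{equation}

Let $\Theta(H)$ be the characteristic function of the set $\{|H|<R(H)\}$. Since
$\{|H|=R(H)\}$ is a null set, $\Theta:\mathcal K\to L^1$ is continuous by
dominated convergence, and (\ref{antipode}) shows that
$\Theta(H_t)\in\mathcal C$. Hence $t\mapsto\Theta(H_t)$ is a continuous map of
$\mathcal C$ into its compact subset $\mathcal C\cap\Theta(\mathcal K)$. By
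Schauder's theorem \cite[Corollary 11.2]{gt}, it has a fixed point $t$.

Write $H=H_t$ and $R=R(H)$. On $\{|H|<R\}$ we have $t=1$ almost everywhere, so
$H$ is holomorphic there. Thus $h(\zeta)=H^{-1}(R\zeta)$ is an injective
holomorphic disk with $h(0)=p$. Injectivity implies (b), and (\ref{antipode})
implies both (a) and the last assertion.
\end{proof}

\begin{prop}\label{unique}
Two $\varphi$-disks with the same center are rotations of one another. Every
$\varphi$-disk is a smooth embedding of $D$.
\end{prop}
\begin{proof}
Let $h_1$ and $h_2$ have the same center. By (a), half of each boundary curve
projects to a homotopically non-trivial loop in $\CP_1/\varphi\approx\RP^2$, and
any two such loops meet. The two boundary curves are $\varphi$-invariant, so
they meet as well. After rotating both disks, we may thus assume that
$h_1(1)=h_2(1)$, and then $h_1(-1)=h_2(-1)$ by (a). Consider
$$G(\zeta)=\frac{(h_1(\zeta)-h_2(\zeta))\,(h_1(-\zeta)-h_2(-\zeta))}
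{(h_1(\zeta)-h_1(-\zeta))\,(h_2(\zeta)-h_2(-\zeta))}.$$
By (b), the denominator vanishes only at $0$, and to order exactly two. The
numerator vanishes there to order at least two, so $G\in\mathcal O$. On
$\partial D$ we have $G=\chi(h_1,h_2)$, and both factors of the numerator vanish
at $\zeta=1$. Lemmas \ref{angle} and \ref{hopf} therefore give $G\equiv0$, and
so $h_1\equiv h_2$.

In particular, every $\varphi$-disk $h$ is a rotation of one of those in
Proposition \ref{exist}. It is therefore injective, and $h'\neq0$ in the
interior. To treat the boundary, let
\begin{equation}\label{ess}
S(\zeta)=\frac{\zeta^2\,h'(\zeta)\,h'(-\zeta)}{(h(\zeta)-h(-\zeta))^2}.
\end{equation}
Then $S\in\mathcal O$ and $S(0)=\frac14$. On $\partial D$, $S$ is the limit of
$\epsilon^{-2}\chi(h(\zeta),h(e^{i\epsilon}\zeta))$ as $\epsilon\to0$, so
$\re(e^{i\vartheta(h,h)}S)\geq0$ there. If $h'$ vanished at
$\zeta_0\in\partial D$, then differentiating (a) would show that it also
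vanished at $-\zeta_0$. Thus $S$ would have a double zero at $\zeta_0$,
contradicting Lemma \ref{hopf}.
\end{proof}

Let $P$ be the set of all $\varphi$-disks. Propositions \ref{exist} and
\ref{unique} show that sending $h$ to the direction of $h'(0)$ is a bijection
from $P$ to the circle bundle of tangent directions of $\CP_1$. We use this to
make $P$ a smooth principal circle bundle over $\CP_1$, with projection
$h\mapsto h(0)$ and with the circle acting by rotations.

\begin{prop}\label{vary}
The map $(h,\zeta)\mapsto h(\zeta)$ is smooth on $P\times D$. For each $h\in P$,
there is a function $W\in\mathcal O$ with $\im W>0$ such that $T_hP$ consists of
the variations
\begin{equation}\label{variation}
\dot h(\zeta)=i\zeta h'(\zeta)\left[\,r+(c\,\zeta^{-1}+\bar c\,\zeta)\,W(\zeta)\right],
\qquad r\in\RR,\quad c\in\CC.
\end{equation}
Up to a positive constant factor, $W$ depends smoothly on $h$, and rotating $h$
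replaces $W(\zeta)$ by $W(e^{i\theta}\zeta)$.
\end{prop}
\begin{proof}
Fix $h$, and choose an affine coordinate in which $\varphi(h(0))=\infty$, so
that $h$ takes values in $\CC$. For $k\geq2$, let $\mathcal A$ be the Hilbert
space of holomorphic functions on the disk with boundary values in the Sobolev
space $L^2_k(\partial D)$. Near the pair $(h(\zeta),h(-\zeta))$, consider the
smooth map
$$\Phi:\mathcal A\times\mathcal A\to L^2_k(\partial D,\CC),\qquad
\Phi(h_1,h_2)=(h_2-\varphi\circ h_1)|_{\partial D}.$$
Its zero set is preserved by the involution
$\varrho(h_1,h_2)(\zeta)=(h_2(-\zeta),h_1(-\zeta))$. Since (b) is an open
condition, the $\varrho$-fixed zeros near our pair correspond exactly to the
$\varphi$-disks near $h$.

The function $\eta(\zeta)=i\zeta h'(\zeta)$ vanishes only at $0$, and to first
order. Variations of the pair can therefore be written as
$(\eta(\zeta)w_1,\eta(-\zeta)w_2)$, with $w_1,w_2\in\zeta^{-1}\mathcal A$, and
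$\varrho$ acts on $(w_1,w_2)$ by the same formula as before. Differentiating (a)
gives $d\varphi(\eta(\zeta))=\eta(-\zeta)$ on $\partial D$. Define
$\lambda:\partial D\to\CC$ by $d\varphi(i\eta(\zeta))=\lambda(\zeta)\eta(-\zeta)$.
Then $\im\lambda<0$, because $\varphi$ reverses orientation, and
$$d\Phi(w_1,w_2)=\eta(-\zeta)\,(w_2-\re w_1-\lambda\im w_1).$$
At each point of $\partial D$, this is a real-linear surjection $\CC^2\to\CC$
whose kernel is spanned over $\RR$ by $(1,1)$ and $(i,\lambda)$.

Since $i-\lambda$ lies in the upper half-plane, it has a smooth argument.
Exponentiating a Schwarz integral thus gives a nowhere-zero $E\in\mathcal O$,
unique up to a positive factor, such that $E=\ell\,(i-\lambda)$ on $\partial D$
for some function $\ell>0$. Choose $W\in\mathcal O$ with $\im W=\ell$ on
$\partial D$, and set
$$s_1=(1,1),\qquad s_2=(W,W-E).$$
These form a holomorphic frame for $\CC^2$ over $D$. On $\partial D$ we have
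$s_2=(\re W)s_1+\ell\,(i,\lambda)$, so their real span is the above kernel.
Writing $(w_1,w_2)=as_1+bs_2$ with $a,b\in\zeta^{-1}\mathcal A$, we see that, up
to a smooth invertible real matrix, $d\Phi$ is just
$$(a,b)\longmapsto(\im a,\im b)|_{\partial D}.$$
By Fourier series, this is onto, and its kernel consists of the pairs in which
$a$ and $b$ each have the form $c\zeta^{-1}+r+\bar c\zeta$. The implicit function
theorem therefore shows that $\Phi^{-1}(0)$ is locally a smooth $6$-manifold.

Now $\varrho s_1=s_1$, while $\varrho s_2$ lies in $\ker d\Phi$ and has no pole.
Hence $\varrho s_2=as_1+bs_2$ for real constants $a$ and $b$. Subtracting the
two components at $\zeta=0$ gives $-E(0)=bE(0)$, so $b=-1$. After replacing $W$
by $W-a/2$, we thus have $\varrho s_2=-s_2$, which says that
\begin{equation}\label{ee}
E(\zeta)=W(\zeta)+W(-\zeta).
\end{equation}
The $\varrho$-fixed elements $as_1+bs_2$ of $\ker d\Phi$ are now those with $a$
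even and $b$ odd. The fixed set of a smooth involution is a submanifold, tangent
to the fixed subspace of the derivative. Hence the $\varphi$-disks near $h$ form
a $3$-manifold in $\mathcal A$ with tangent space (\ref{variation}).

For such a variation, $\dot h(0)=ic\,W(0)h'(0)$, and if $c=0$ then
$\dot h'(0)=ir\,h'(0)$. So $h\mapsto(h(0),\arg h'(0))$ is a local diffeomorphism
on this $3$-manifold, and the inclusion of $P$ in $\mathcal A$ is locally
smooth. As $k$ is arbitrary, $h(\zeta)$ is smooth on $P\times D$. Finally, $E$
and $W$ are obtained from $\lambda$ by Schwarz integrals, with the additive
constant in $W$ fixed by (\ref{ee}), and this proves the last assertion.
\end{proof}

\begin{thm}\label{disks}
Let $N\subset\CP_2$ be docile. Then intersection with $\cQ$ is an isomorphism
$H_2(\CP_2,N)\to\ZZ$. Through each $p\in\cQ$ there passes a holomorphic disk in
$(\CP_2,N)$ representing the positive generator, and up to reparameterization
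there is only one. This disk is smoothly embedded, meets $N$ only along its
boundary, and meets $\cQ$ only at $p$, transversely.
\end{thm}
\begin{proof}
By Lemma \ref{lift} and Propositions \ref{exist} and \ref{unique}, there is
exactly one disk $f$ through $p$ which has intersection number $1$ with $\cQ$,
and it is given by (\ref{push}). It is injective because $h$ is. It is an
immersion at $0$ by transversality, and elsewhere because $h'\neq0$ and $\Pi$ is
unbranched. Its interior misses $N$ by the last assertion of Proposition
\ref{exist}.

Since $N\approx\RP^2$, the exact sequence of the pair shows that the class of a
line generates a subgroup of index two in $H_2(\CP_2,N)$. Intersection with
$\cQ$ maps this subgroup bijectively to the even integers, and therefore maps
the other coset, which contains $[f]$, bijectively to the odd integers.
\end{proof}

\begin{thm}\label{main}
Let $N\subset\CP_2$ be docile, and let $M$ be the moduli space of holomorphic
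disks $\Delta_x$ in $(\CP_2,N)$ representing the positive generator of
$H_2(\CP_2,N)$. Then intersection with $\cQ$ is a diffeomorphism
$M\to\cQ\approx S^2$, and so gives $M$ a conformal structure $[g]$. The
interiors of the disks foliate $\CP_2-N$. The sets
$${\mathfrak C}_z=\{x\in M~|~z\in\partial\Delta_x\},\qquad z\in N,$$
are the geodesics of a unique projective structure $[\nabla]$ on $M$. This
structure is Zoll, and contains exactly one Weyl connection $\triangledown$ for
$[g]$.
\end{thm}
\begin{proof}
By Theorem \ref{disks} and Proposition \ref{vary}, $M=P/S^1$ is identified with
$\cQ$, and ${\mathcal F}=\{(x,z)~|~z\in\Delta_x\}$ is a smooth bundle of closed
disks over $M$. The projection ${\mathcal F}\to\CP_2$ sends the boundary to $N$
and the interior to $\CP_2-N$, so its restriction to the interior is a proper
map to $\CP_2-N$. This restriction is also a local diffeomorphism. At the center
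of a disk, this holds because the center moves along $\cQ$, to which the disk is
transverse. At any other interior point, we may lift to $\CP_1\times\CP_1$.
There $s_1$ spans the tangent line of the disk, and the normal component of the
variation (\ref{variation}) is $(c\zeta^{-1}+\bar c\zeta)s_2$, which is non-zero
if $c\neq0$ and $0<|\zeta|<1$. Our map is therefore a covering of the connected
manifold $\CP_2-N$. Each point of $\cQ$ has just one pre-image, so it is a
diffeomorphism, and the open disks foliate $\CP_2-N$.

Now choose any $g\in[g]$, let $J$ be the complex structure of $M$, and scale $W$
so that
$$T=W(0)\,h'(0)\in T_{h(0)}M$$
is a unit vector. Then $h\mapsto T$ is an isomorphism of principal circle
bundles from $P$ to the unit tangent bundle of $g$. Regard $r$ and $c$ in
(\ref{variation}) as $1$-forms on $P$. Since $\dot h(0)=icT$, we have
$ic=\tau_1+i\tau_2$, where the tautological $1$-forms $\tau_j$ are defined by
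$\dot h(0)=\tau_1T+\tau_2JT$. In particular, $\re c=\tau_2$. The form $r$ is
invariant under rotations, and equals $1$ on their generator
$\dot h=i\zeta h'$. It is therefore a connection form, and so
$$r=\psi+\alpha,$$
where $\psi$ is the Levi-Civita connection form of $g$ and $\alpha$ is a
$1$-form on $M$.

Define $\nu:P\to\CP_1$ by $\nu(h)=h(1)$. By (\ref{variation}),
\begin{equation}\label{dnu}
d\nu=ih'(1)\,[\,r+2W(1)\,\tau_2\,].
\end{equation}
Since $\im W(1)>0$, the map $\nu$ is a submersion, whose fibers are the integral
curves of $\tau_2=0$, $\psi=-\alpha$. The first equation says that such a curve
projects to a curve in $M$ with unit tangent $T$. The second says that this
curve has geodesic curvature $-\alpha(T)$. On the other hand, the Weyl
connections for $[g]$ are the connections
$$\triangledown_XY=\nabla^g_XY+\beta(X)Y+\beta(Y)X-g(X,Y)\beta^\sharp,$$
where $\beta$ is an arbitrary $1$-form. Taking the normal component of
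$\triangledown_TT$ shows that the geodesics of $\triangledown$ are the curves of
geodesic curvature $\beta(JT)$. Hence there is exactly one Weyl connection whose
geodesics are the projections of the fibers of $\nu$, namely the one with
$\beta\circ J=-\alpha$.

Because $P$ is compact and connected, and $\CP_1$ is simply connected, each
fiber $\nu^{-1}(y)$ is a single circle. It projects injectively to $M$, since
distinct rotations of an injective map $h$ take distinct values at $1$. By
(\ref{push}), its image is ${\mathfrak C}_z$, where $z=\Pi(y,\varphi(y))$. Thus
the ${\mathfrak C}_z$ are embedded circles, and are precisely the geodesics of
$\triangledown$. Since a projective structure is determined by its geodesics,
the proof is complete.
\end{proof}

The same formulas also decide when $\triangledown$ is Riemannian, a question
which \cite{lm10} settles by appeal to \cite{lm02}. The answer involves the
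holomorphic $2$-form
$$\Upsilon=\pm\,\frac{z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2}
{(z_1^2+z_2^2+z_3^2)^{3/2}},$$
which is defined up to sign on $\CP_2-\cQ$. The proof uses the fiberwise Fourier
analysis of Guillemin and Kazhdan \cite{gk}, and Weinstein's volume argument
\cite{weinstein}.

\begin{thm}\label{metric}
The Weyl connection $\triangledown$ of Theorem \ref{main} is the Levi-Civita
connection of a Zoll metric $g\in[g]$ if and only if $N$ is Lagrangian for
$\im\Upsilon$. In that case, exactly one such $g$ has geodesics of length
$2\pi$, and it is also the only one of area $4\pi$.
\end{thm}
\begin{proof}
Substitution gives $\Pi^*\Upsilon=\pm2i\,du\wedge dv/(u-v)^2$. Let $\omega$ be
the pull-back of $2i\,du\wedge dv/(u-v)^2$ under $y\mapsto(y,\varphi(y))$, so
that $N$ is Lagrangian exactly when $\omega$ is real. For the antipodal map,
$\omega$ would be the area form of the unit sphere. Any two fixed-point-free
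maps of $\CP_1$ are homotopic through such maps, so Stokes' theorem gives
$\int\omega=4\pi$ in all cases. From (\ref{variation}) at $\zeta=\pm1$, together
with (\ref{ess}) and (\ref{ee}), we find that
$$\nu^*\omega=m(1)\;r\wedge\tau_2,\qquad\mbox{where } m=-4iSE\in\mathcal O .$$
Here $m(0)=-2iW(0)$, and rotating $h$ replaces $m(\zeta)$ by
$m(e^{i\theta}\zeta)$. Also, the structure equations
$d\tau_1=\psi\wedge\tau_2$ and $d\tau_2=-\psi\wedge\tau_1$ give
$$d(r\wedge\tau_2)=\alpha(JT)\;\tau_2\wedge\psi\wedge\tau_1,$$
so $r\wedge\tau_2$ is closed exactly when $\alpha=0$.

Suppose that $\omega$ is real, and choose $g\in[g]$ so that $|h'(0)|_g=2$ for
all $h\in P$. Each $m$ is real on $\partial D$, and so is the real constant
$-2iW(0)$. As $|W(0)|=\frac12$ and $\im W(0)>0$, this constant is $1$. Thus
$r\wedge\tau_2=\nu^*\omega$ is closed, $\alpha=0$, and $\triangledown$ is the
Levi-Civita connection of $g$. Moreover $d\tau_1=\nu^*\omega$, and $\tau_1$ is
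arclength on the fibers of $\nu$, so by Stokes' theorem all geodesics have the
same length $L$. Since $P\approx SO(3)$, the circle bundle $\nu$ has Euler
number $\pm2$. Its connection form $\tau_1/L$ has curvature $\omega/L$, so
$4\pi=2L$. Integrating $\tau_1\wedge d\tau_1$ over the two fibrations of $P$
gives $2\pi\operatorname{Area}(g)=4\pi L$. Hence $L=2\pi$ and
$\operatorname{Area}(g)=4\pi$. Any other metric in $[g]$ with the same
Levi-Civita connection is a constant multiple of $g$.

Conversely, suppose that $\triangledown$ is the Levi-Civita connection of some
$g\in[g]$. With this choice of $g$, we have $\alpha=0$. Both $\nu^*\omega$ and
$\psi\wedge\tau_2$ are closed, so the function $\mu=m(1)$ on $P$ is invariant
under the geodesic flow. Since $m$ is holomorphic, the Fourier series of $\mu$
along the circles of $P\to M$ has the form
$$\mu=\sum_{n\geq0}q_n(x)\,T^n,$$
where $x$ is a local holomorphic coordinate and $q_n\,dx^n$ is a smooth
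$n$-differential on $M$. If $g=e^{2\sigma}|dx|^2$, the geodesic flow is
$\dot x=T$, $\dot T=-2\sigma_xT^2$, so the derivative of $q_nT^n$ along it is
$$(\partial_xq_n-2n\sigma_xq_n)\,T^{n+1}+e^{-2\sigma}(\partial_{\bar x}q_n)\,T^{n-1}.$$
The lowest non-zero term of an invariant series is therefore a holomorphic
differential. Hence $q_0$ is constant. Applying the same remark to $\mu-q_0$
shows that $\mu=q_0$, because $\CP_1$ has no non-zero holomorphic
$n$-differentials with $n>0$. Thus $\omega$ is a constant multiple of a real
form. Since $\int\omega=4\pi$, it is real.
\end{proof}

The argument gives a description of these structures in terms of classical
function theory. Condition (a) says that the Jordan curve $h(\partial D)$ is
$\varphi$-invariant, and that so is its harmonic measure as seen from $h(0)$.
Each $x\in\CP_1$ thus singles out a Jordan domain $\Omega_x\ni x$, and the
geodesics are the sets of those $x$ for which $\partial\Omega_x$ passes through
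a given point. In the Lagrangian case, the normalized Zoll metric is simply
$$g=\frac{4\,|dx|^2}{\rho(x)^2},$$
where $\rho(x)=|h'(0)|$ is the conformal radius of $\Omega_x$ at $x$.

Docility was used to produce the diffeomorphism $\varphi$, on which every later
step depends. LeBrun and Mason report in \cite{lm10} that some axisymmetric Zoll
metrics give rise to surfaces which are not docile, and the present method, like
theirs, does not reach these.

\end{document}
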